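\documentclass[a4paper,DIV=11,abstracton]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Completeness of Floquet solutions for generic time-periodic Navier--Stokes flows in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the three-dimensional Navier--Stokes equations, linearized at a generic smooth time-periodic flow, have a complete system of Floquet solutions. This answers Yudovich's completeness problem for a residual set of flows, on the torus and in every bounded domain with analytic boundary, at any Reynolds number. The proof bounds the Fr\'echet derivative of the monodromy operator with respect to the flow from below, and converts this bound into an upper bound for the resolvent. We deduce completeness at all periodic solutions driven by a generic force, and for the Perron--Frobenius and Koopman operators of diffusions with a generic periodic incompressible drift.
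\end{abstract}

\section{Introduction}

The stability of a $T$-periodic flow $v$ of a viscous incompressible fluid is studied through the linearized equations
\begin{equation}\label{eq:lin}
\partial_tu-\nu\Delta u+v\cdot\nabla u+u\cdot\nabla v+\nabla\pi=0,\qquad \dv u=0,\qquad u|_{\partial\Omega}=0
\end{equation}
and their \emph{monodromy operator} $P:u(0)\mapsto u(T)$. A \emph{Floquet solution} is a solution that starts from a root vector (a generalized eigenvector) of $P$ with non-zero eigenvalue. Whether the root vectors span a dense subspace is one of the questions in Yudovich's list of great problems of mathematical hydrodynamics~\cite{Yud03}; see also~\cite[Section~9]{Kuc16}. In Theorem~\ref{thm:main} we show that in three dimensions they do, for all flows outside a meagre set.

Our starting point is the work of Koltai, Lie and Plonka~\cite{KLP18}. Building on~\cite{FLLLT99}, they expand the transfer operator of a diffusion in a perturbation of the drift. Their remainder is uniform in the data, so the expansion holds in operator norm and can be passed on to the spectrum. We treat $v$ as the drift in~\eqref{eq:lin}, carry the expansion one order further, and show that the resulting derivative cannot be too small. This controls the whole spectrum at once.

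Completeness is what justifies describing every perturbation by its modes. If it fails for the adjoint $P^*$, some non-zero solution decays faster than every exponential and is invisible to all modes. Smoothing alone does not prevent this, as a familiar example shows (cf.~\cite{FI19}).

\begin{example*}[A smoothing operator without eigenvalues]
Let $M$ be a hyperbolic automorphism of the two-torus, and let $Pf=e^{\Delta}(f\circ M)$ on square-integrable functions of mean zero. This operator is injective and of trace class. It shifts the Fourier modes along the orbits of $M^\top$ in $\mathbb Z^2\setminus\{0\}$, all of which are infinite. The squared lengths of $n$ distinct lattice points of an orbit add up to at least $cn^2$. Hence $\|P^n\|\le e^{-cn^2}$, and $P$ has no eigenvalue at all.
\end{example*}

The same can happen for differential equations. Abstract parabolic counterexamples are given in~\cite{Mil76,Kuc93,EKZ13}, and Kostianko and Zelik~\cite{KZ18} found a smooth periodic reaction--diffusion--advection system all of whose solutions decay superexponentially. A proof of completeness must therefore use the particular equation.

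For steady flows, completeness follows from Keldysh's theorem; see e.g.~\cite{DH69}. For periodic coefficients it is known for scalar equations in one space dimension~\cite{CLM94}, under spectral gap conditions or strong restrictions on the periodic term~\cite{Mil76}, \cite[Chapter~5]{Kuc93}, and for special configurations such as the oscillating body of~\cite{Gud09}. As noted there, even the existence of one Floquet exponent is often unknown. For passive scalars, Floquet solutions are Pierrehumbert's strange eigenmodes~\cite{Pie94}, which Liu and Haller~\cite{LH04} obtained under a gap condition. More recently, An and Xu~\cite{AX26} excluded superexponential decay for rapidly oscillating periodic flows on the two-torus, while Rowan~\cite{Row25} produced it with non-periodic flows. We go beyond these results in that we treat (i) the Navier--Stokes system in three dimensions, (ii) with no condition on the spectral gaps, or on the size, frequency or symmetry of the flow.

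Several ingredients are borrowed. The reduction of completeness to a resolvent bound goes back to Keldysh~\cite{GK69}. That small random perturbations tame non-selfadjoint resolvents is the theme of Hager and Sj\"ostrand~\cite{HS08}; here we use a variant of Nevanlinna's lemma on the logarithmic derivative for this purpose. The main obstacle is that incompressible perturbations of $v$ may have no effect at first order. We overcome it with small-scale travelling waves, which act at second order through the anisotropic kinetic alpha effect of Frisch, She and Sulem~\cite{FSS87}.

We do not prove completeness for \emph{every} flow, and the examples above suggest that it may fail for exceptional ones. Our method also needs the boundary, if there is one, to be analytic.

Section~\ref{sec:pre} fixes the setting and states the auxiliary results. Section~\ref{sec:nondeg} proves the lower bound on the Fr\'echet derivative, Theorem~\ref{thm:nondeg}. Section~\ref{sec:res} derives a resolvent bound from it. Section~\ref{sec:complete} proves the main result and gives two applications. The auxiliary results are proved in the appendices.

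\section{Prerequisites from evolution equations and complex analysis}\label{sec:pre}

\paragraph{The linearized equation.}
Fix $T>0$. Let $\Omega$ be a bounded domain in $\R^3$ with real-analytic boundary, or the flat three-torus. Let $H$ be the complex Hilbert space of divergence-free $L^2$ fields with zero normal trace, and let $V=H\cap H_0^1$. On the torus, zero mean replaces the boundary conditions. We write $\Pi$ for the orthogonal projection onto $H$ and $A=-\Pi\Delta$ for the Stokes operator; see~\cite{Tem77} for their standard properties. The dot product is bilinear, $\langle u,\psi\rangle=\int_\Omega u\cdot\bar\psi$, and $\fint$ denotes an average.

Let $\X$ be the Banach space of real, continuous, $T$-periodic maps $v:\R\to H^2\cap V$. For $v\in\X$ put
\[
B_vu=\Pi(v\cdot\nabla u+u\cdot\nabla v),\qquad B_v^\dagger\psi=-\Pi\big((E\psi)v\big),\qquad E\psi=\nabla\psi+(\nabla\psi)^\top .
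\]
Both operators map $V$ to $H$ with norm at most $C\|v\|_\X$, and integration by parts gives $\langle B_vu,\psi\rangle=\langle u,B_v^\dagger\psi\rangle$ for $u,\psi\in V$. Equation~\eqref{eq:lin} reads $u'+\nu Au+B_vu=0$. Let $U(t,s)$ be its evolution operator, and $P(v,\nu)=U(T,0)$. We often omit $\nu$ or $v$. For $a,b\in H$ we always write
\begin{equation}\label{eq:upsi}
u(t)=U(t,0)a,\qquad \psi(t)=U(T,t)^*b .
\end{equation}
Thus $-\psi'+\nu A\psi+B_v^\dagger\psi=0$ and $\psi(T)=b$. We call an operator \emph{complete} if its root vectors for non-zero eigenvalues span a dense subspace.

\paragraph{Spaces for the drift.}
Let $\X^\infty$ consist of the elements of $\X$ that are smooth on $\R\times\overline\Omega$, with the $C^\infty$ topology. A Fr\'echet space $\V$ is \emph{admissible} if $\X^\infty\subset\V\subset\X$ continuously and $\X^\infty$ is dense in $\V$. Both $\X^\infty$ and $\X$ are examples.

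We call $v\in\X^\infty$ \emph{analytic} if it is a trigonometric polynomial in $t$ whose coefficients are real-analytic on $\overline\Omega$. Such flows are dense in $\X^\infty$, and hence in every admissible space. To see this, truncate the Fourier series in $t$ and replace each coefficient $v_j$ by $A^{-1}\Pi f_j$, where the polynomial $f_j$ approximates $-\Delta v_j$. The new coefficients are analytic by Theorem~\ref{thm:morrey}, applied to the Stokes system. On the torus, truncate the Fourier series in $x$ instead.

\paragraph{Key auxiliary results.}
The first lemma is the counterpart for~\eqref{eq:lin} of the drift expansion in~\cite{KLP18}.

\begin{lem}\label{lem:expand}
The operator $P(v,\nu)$ is norm continuous on $\X\times(0,\infty)$. The map $v\mapsto P(v,\nu)$ extends holomorphically to the complexification of $\X$, with values in the trace class. This map and each of its derivatives are bounded on bounded sets, locally uniformly in $\nu$. For $v,w,w'\in\X$,
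\begin{align}
\langle DP(v)[w]a,b\rangle&=\int_0^T\!\!\int_\Omega u\cdot(E\bar\psi)w,\label{eq:D1}\\
\langle D^2P(v)[w,w']a,b\rangle&=S(w,w')+S(w',w),\qquad S(w,w')=-\int_0^T\!\!\int_\Omega y\cdot(E\bar\psi)w,\label{eq:D2}
\end{align}
where $y'+\nu Ay+B_vy=B_{w'}u$ and $y(0)=0$.
\end{lem}

\begin{lem}\label{lem:decay}
For $v\in\X$, $\nu>0$ and $f\in H\setminus\{0\}$ there is a $C$ such that $\|P^nf\|$ and $\|P^{*n}f\|$ are at least $\exp(-Ce^{Cn})$ for all $n\ge1$.
\end{lem}

Let $K=[T/4,3T/4]\times\overline\Omega$. Let $\mathcal A(C_0)$ be the class of smooth functions on $K$ such that $|\partial^\alpha f|\le C_0^{|\alpha|+1}\alpha!$ for all space-time multi-indices $\alpha$.

\begin{lem}\label{lem:analytic}
Let $v$ be analytic, and let $\Lambda\subset(0,\infty)$ be a compact interval. There is a $C_0$ such that, for all $\nu\in\Lambda$ and all unit vectors $a,b$, the components of $u$ and $\psi$ lie in $\mathcal A(C_0)$.
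\end{lem}

Analytic functions that are small on a set of positive measure are small everywhere. The following statement is proved for balls in~\cite{Ves99} and~\cite[Theorem~4]{AEWZ14}, and extends to $K$ along chains of overlapping balls. For a ball $Q$, we write $sQ$ for the concentric ball with $s$ times the radius.

\begin{theorem}\label{thm:small}
Let $Q$ be a space-time ball with $3Q\subset K$, and let $C_0>0$. There are $C,\theta>0$ such that $\sup_K|f|\le C(\sup_F|f|)^\theta$ for all $f\in\mathcal A(C_0)$ and all measurable $F\subset Q$ with $|F|\ge|Q|/2$.
\end{theorem}

Finally, holomorphic functions rarely have a large logarithmic derivative.

\begin{lem}\label{lem:logder}
Let $Y\not\equiv0$ be holomorphic on $\{|s|<5\}$, with values in a Banach space and $\|Y\|\le e^M$. Then, for $0<\delta\le1/2$ and an absolute constant $C$,
\[
\int_{-1}^1\log^+\frac{\delta\|Y'(s)\|}{\|Y(s)\|}\,ds\le C\sqrt\delta\int_{-1}^1\big(M-\log\|Y(s)\|\big)\,ds .
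\]
\end{lem}

\section{Non-degeneracy of the Fr\'echet derivative}\label{sec:nondeg}

In this section we fix an analytic flow $v_0$, a compact interval $\Lambda\subset(0,\infty)$ and an integer $k\ge2$. Constants may depend on these and on $\Omega$ and $T$. They are uniform in $\nu\in\Lambda$ and in the unit vectors $a,b$. The functions $u,\psi$ in~\eqref{eq:upsi} are those associated with $v_0$.

\begin{theorem}\label{thm:nondeg}
There is a $q>0$ such that for every sufficiently small $\eta>0$ there are $J\le\eta^{-q}$ and $w_0,\dots,w_J\in\X^\infty$ for which $v_\kappa=v_0+w_0+\sum_{j=1}^J\kappa_jw_j$ has the following properties.
\begin{itemize}
\item[(i)] $\|v_\kappa-v_0\|_{C^k}\le\eta^2$ for all $\kappa\in\C^J$ with $\max_j|\kappa_j|\le5$.
\item[(ii)] If $\nu\in\Lambda$, $\kappa\in[-1,1]^J$, and the unit vectors $a,b$ satisfy $\|P(v_\kappa)a\|\ge\eta$ and $\|P(v_\kappa)^*b\|\ge\eta$, then
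\[
\max_{1\le j\le J}\big|\langle\partial_{\kappa_j}P(v_\kappa)\,a,b\rangle\big|\ge\eta^q .
\]
\end{itemize}
\end{theorem}

\begin{remark}[Degeneracy at first order]
Property (ii) can fail at $v_0$ itself. On the torus, take $v_0=0$ and let $a=b$ be a Fourier mode. Then $(E\bar\psi)u$ does not depend on $x$, so~\eqref{eq:D1} vanishes for every $w\in\X$. The role of $w_0$ is to move away from such points.
\end{remark}

We first choose the directions of our waves. Let $X\in\C^3$ be non-zero, and let $Z$ be a non-zero complex symmetric matrix. Each of the conditions $X\cdot n\ne0$ and $e\cdot Ze\ne0$ holds on an open dense set of real orthonormal pairs $(n,e)$. By compactness there are finitely many pairs $(n_l,e_l)$ and a $c>0$ such that, for all $X$ and $Z$,
\begin{equation}\label{eq:pairs}
|X\cdot n_l|\ge c|X|\quad\text{and}\quad|e_l\cdot Ze_l|\ge c|Z|\qquad\text{for some }l .
\end{equation}
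Choose space-time balls $Q_l$ such that the $3Q_l$ are disjoint and lie in the interior of $K$, and put
\[
h_l=(u\cdot n_l)\,\big(e_l\cdot(E\bar\psi)e_l\big).
\]

\begin{lem}\label{lem:product}
There is a $p\ge1$ such that, for small $\eta$, the inequalities $\|P(v_0)a\|\ge\eta/2$ and $\|P(v_0)^*b\|\ge\eta/2$ imply $\max_l\sup_{Q_l}|h_l|\ge\eta^p$.
\end{lem}

\begin{proof}
For $t\in[0,T]$ we have $\|P(v_0)a\|\le C\|u(t)\|$ and $\|P(v_0)^*b\|\le C\|\psi(t)\|$. On $V$ we have $\|E\psi\|^2=2\|\nabla\psi\|^2\ge c\|\psi\|^2$. Hence $\sup_K|u|\ge c\eta$ and $\sup_K|E\psi|\ge c\eta$. Apply~\eqref{eq:pairs} to the values of $u$ and $E\bar\psi$ at their respective maximum points. We obtain an $l$ for which both $f=u\cdot n_l$ and $g=e_l\cdot(E\bar\psi)e_l$ have supremum at least $c\eta$ on $K$.

By Lemma~\ref{lem:analytic}, $f$ and $g$ lie in a fixed class $\mathcal A(C_0)$. Let $\mu=\sup_{Q_l}|fg|$. One of the sets $\{|f|\le\sqrt\mu\}$ and $\{|g|\le\sqrt\mu\}$ contains at least half of $Q_l$. Theorem~\ref{thm:small} gives $c\eta\le C\mu^{\theta/2}$, and any $p>\max(1,2/\theta)$ will do.
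\end{proof}

For a scalar function $F$, the field $\mathcal C_lF=e_l\,\partial_{n_l}F-n_l\,\partial_{e_l}F$ is divergence-free. Given $N\ge1$ and a real $\phi\in C_c^\infty(3Q_l)$, let $\Theta_l=Nn_l\cdot x+N^2t$ and
\[
W_l[\phi]=N^{-1}\mathcal C_l(\phi\sin\Theta_l)=\phi\,e_l\cos\Theta_l+N^{-1}\sin\Theta_l\;\mathcal C_l\phi .
\]
Extended periodically in $t$, this field belongs to $\X^\infty$. The next lemma shows that such waves are negligible at first order and detect $h_l$ at second order.

\begin{lem}\label{lem:waves}
Let $0<r\le1$ and $N\ge1/r$. Let $\phi\in C_c^\infty(3Q_l)$ and $\phi'\in C_c^\infty(3Q_{l'})$ be real, with derivatives of each order $m\ge0$ bounded by $C_mr^{-m}$. Then $w=W_l[\phi]$ and $w'=W_{l'}[\phi']$ satisfy
\begin{align}
|\langle DP(v_0)[w]a,b\rangle|&\le C_m'(Nr)^{-m}\qquad\text{for every }m,\label{eq:first}\\
\langle D^2P(v_0)[w,w']a,b\rangle&=-\frac{1}{(1+\nu^2)N}\iint\phi\phi'h_l+O(r^{-3}N^{-2}).\label{eq:second}
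\end{align}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:analytic}, every derivative of $u$ and $\psi$ is uniformly bounded on $K$. So~\eqref{eq:first} follows from~\eqref{eq:D1} after $m$ integrations by parts in the direction $n_l$.

Say that a field has \emph{size} $\varrho$ if it equals $F_1\cos\Theta+F_2\sin\Theta$, where $\Theta$ is one of the phases $\Theta_l$, the $F_i$ are supported in the corresponding ball $3Q_l$, and $|F_i|+|\nabla_xF_i|\le C\varrho$. One integration by parts shows that such a field has norm at most $C\varrho/N$ in the dual space $V'$, at each time.

We now approximate the function $y$ in~\eqref{eq:D2}. Drop the index $l'$ from $n,e,\Theta,\mathcal C$, and put
\[
\tilde y=\frac{\mathcal C\big[(u\cdot n)\phi'(\sin\Theta+\nu\cos\Theta)\big]}{(1+\nu^2)N^2}
=\frac{(u\cdot n)\phi'(\cos\Theta-\nu\sin\Theta)}{(1+\nu^2)N}\,e+O(r^{-1}N^{-2}).
\]
This field takes values in $V$ and vanishes at $t=0$. Consider its residual
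\[
\mathcal R=(\partial_t-\nu\Delta)\tilde y+v_0\cdot\nabla\tilde y+\tilde y\cdot\nabla v_0-w'\cdot\nabla u-u\cdot\nabla w' .
\]
We have $(\partial_t-\nu\Delta)(\cos\Theta-\nu\sin\Theta)=-(1+\nu^2)N^2\sin\Theta$. Thus the only terms of order $N$ in $(\partial_t-\nu\Delta)\tilde y$ and in $u\cdot\nabla w'$ are both equal to $-N(u\cdot n)\phi'e\sin\Theta$, and they cancel. Each remaining term carries a factor $N^{-j}$ with $j\ge0$ and at most $j+1$ derivatives of $\phi'$. Since $N\ge1/r$, the residual has size $r^{-2}$.

The difference $y-\tilde y$ solves the linearized equation with zero initial value and source $-\Pi\mathcal R$. The energy estimate therefore gives
\[
\|y-\tilde y\|_{L^2(0,T;V)}\le C\|\mathcal R\|_{L^2(0,T;V')}\le Cr^{-2}N^{-1}.
\]
The field $(E\bar\psi)w$ has size $r^{-1}$. Hence replacing $y$ by $\tilde y$ changes $S(w,w')$ by $O(r^{-3}N^{-2})$.

If $l\ne l'$, then $\tilde y$ and $w$ have disjoint supports, as do $\phi$ and $\phi'$, and we are done. If $l=l'$, then
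\[
-\iint\tilde y\cdot(E\bar\psi)w=-\frac1{(1+\nu^2)N}\iint\phi\phi'h_l\,(\cos^2\Theta-\nu\sin\Theta\cos\Theta)+O(r^{-1}N^{-2}).
\]
The bracket equals $\frac12+\frac12\cos2\Theta-\frac\nu2\sin2\Theta$. After one integration by parts, the oscillating terms contribute $O(r^{-1}N^{-2})$. Adding $S(w',w)$ yields~\eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nondeg}]
With $p$ from Lemma~\ref{lem:product}, set
\[
r=\eta^{p+1},\qquad N=r^{-9},\qquad\varepsilon=N^{-7k}.
\]
Fix real $\chi_l\in C_c^\infty(3Q_l)$ equal to $1$ on $2Q_l$. Fix a smooth $\varphi\ge0$ of integral $1$, supported in the unit ball of $\R^4$. Choose $J\le Cr^{-4}\le N$ points $\xi_j\in Q_{l(j)}$ such that every point of each $Q_l$ is within distance $r$ of a chosen point of $Q_l$. Define
\[
\phi_j=\varphi\big((\cdot-\xi_j)/r\big),\qquad \widehat W_0=\sum_lW_l[\chi_l],\qquad \widehat W_j=W_{l(j)}[\phi_j],
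\]
and put $w_0=\varepsilon\widehat W_0$ and $w_j=\varepsilon^2\widehat W_j$ for $1\le j\le J$. All $\widehat W_j$ have $\X$-norm at most $CN^2$ and $C^k$-norm at most $CN^{2k}$. Since $\varepsilon J\le1$,
\[
\|v_\kappa-v_0\|_{\X}\le C\varepsilon N^2,\qquad\|v_\kappa-v_0\|_{C^k}\le C\varepsilon N^{2k}\le\eta^2 .
\]
This proves (i).

Let $a,b$ be as in (ii). By (i) and Lemma~\ref{lem:expand}, $\|P(v_\kappa)-P(v_0)\|\le\eta/2$, so Lemma~\ref{lem:product} applies. The $h_l$ are uniformly Lipschitz. Hence for some $j$, with $l=l(j)$,
\[
\Big|\iint\chi_l\phi_jh_l\Big|\ge r^4(\eta^p-Cr)\ge r^5 .
\]
The error in~\eqref{eq:second} is $O(r^6/N)$. It follows that
\begin{equation}\label{eq:lower}
|\langle D^2P(v_0)[\widehat W_0,\widehat W_j]a,b\rangle|\ge cr^5/N\ge N^{-2}.
\end{equation}
By Taylor's formula and Lemma~\ref{lem:expand}, in operator norm,
\[
DP(v_\kappa)[\widehat W_j]=DP(v_0)[\widehat W_j]+\varepsilon D^2P(v_0)[\widehat W_0,\widehat W_j]+O(\varepsilon^2JN^4+\varepsilon^2N^6).
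\]
The remainder is $O(\varepsilon N^{-8})$, because $\varepsilon\le N^{-14}$. Tested with $a$ and $b$, the first term is also $O(\varepsilon N^{-8})$, by~\eqref{eq:first} with $m$ large in terms of $k$. Since $\partial_{\kappa_j}P(v_\kappa)=\varepsilon^2DP(v_\kappa)[\widehat W_j]$, we conclude from~\eqref{eq:lower} that
\[
|\langle\partial_{\kappa_j}P(v_\kappa)a,b\rangle|\ge\tfrac12\varepsilon^3N^{-2}.
\]
Both $\varepsilon$ and $N$ are fixed powers of $\eta$, so the theorem holds with $q$ large.
\end{proof}

\section{Resolvent bounds for the monodromy operator}\label{sec:res}

For a compact operator $P$ on $H$ and $\rho\ge0$, define
\[
m(\rho;P)=\fint_{|z|=e^\rho}\log\|(1-zP)^{-1}\|\,|dz| .
\]
The integrand is non-negative because $H$ is infinite-dimensional. We now bound $m$ for typical parameters. Where the resolvent $G$ is large, non-degeneracy forces its derivative to be of order $\|G\|^2$. By Lemma~\ref{lem:logder}, however, the derivative is usually of order $\|G\|$.

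\begin{proposition}\label{prop:res}
Let $\kappa\mapsto P_\kappa$ be holomorphic on $\{\kappa\in\C^J:\max_j|\kappa_j|<5\}$, with values in the trace class and trace norm at most $C_1$, where $C_1\ge2$. Let $R=e^\rho\ge1$ and $0<\sigma\le1$. Suppose that
\[
\max_j|\langle\partial_jP_\kappa\, a,b\rangle|\ge\sigma
\]
for all $\kappa\in[-1,1]^J$ and all unit vectors $a,b$ with $\|P_\kappa a\|,\|P_\kappa^*b\|\ge1/(2R)$. Then, with an absolute constant $C$,
\[
\fint_{[-1,1]^J}m(\rho;P_\kappa)\,d\kappa\le C+\log(1/\sigma)+2\log(JC_1R).
\]
\end{proposition}

\begin{proof}
For $|z|=R$ put
\[
G=(1-zP_\kappa)^{-1},\qquad d=\det(1-zP_\kappa),\qquad Y=d\,G,\qquad M=C_1R .
\]
Both $|d|$ and $\|Y\|$ are at most $e^M$, by~\cite[Theorem~V.5.1]{GK69} and the standard bound for the determinant. In particular, the singularities of $Y$ in each variable $\kappa_j$ are removable.

Write $\mathbb E$ for the average over $|z|=R$ and $\kappa\in[-1,1]^J$. Since $d=1$ at $z=0$, Jensen's formula gives $\mathbb E\log|d|\ge0$. So $d\ne0$ almost everywhere. As $\|G\|\ge1$, we also have $\mathbb E\log\|Y\|\ge0$. The identity $\partial_jG=(\partial_jY-G\,\partial_jd)/d$ gives
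\[
\frac{\|\partial_jG\|}{\|G\|}\le\frac{\|\partial_jY\|}{\|Y\|}+\frac{|\partial_jd|}{|d|}.
\]
Apply Lemma~\ref{lem:logder} to $Y$ and $d$ in the variable $\kappa_j$, with $\delta=(JM)^{-2}$, and average over the other variables. This yields
\begin{equation}\label{eq:upperlog}
\sum_{j=1}^J\mathbb E\log^+\frac{\delta\|\partial_jG\|}{2\|G\|}\le CJ\sqrt\delta\,M=C .
\end{equation}

Now suppose that $\|G\|\ge4$. Choose unit vectors $f,g$ with $\|Gf\|,\|G^*g\|\ge\|G\|/2$, and let $a=Gf/\|Gf\|$ and $b=G^*g/\|G^*g\|$. Then $\|a-zP_\kappa a\|\le1/2$, so $\|P_\kappa a\|\ge1/(2R)$. Likewise $\|P_\kappa^*b\|\ge1/(2R)$. Since $\partial_jG=zG(\partial_jP_\kappa)G$, the hypothesis gives a $j$ with
\[
\|\partial_jG\|\ge R\,\|Gf\|\,\|G^*g\|\,|\langle\partial_jP_\kappa\,a,b\rangle|\ge\sigma\|G\|^2/4 .
\]
Therefore
\[
\log\|G\|\le\log\frac8{\delta\sigma}+\sum_{j=1}^J\log^+\frac{\delta\|\partial_jG\|}{2\|G\|}.
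\]
This inequality is trivial when $\|G\|<4$. Averaging it and using~\eqref{eq:upperlog} proves the claim.
\end{proof}

For the family of Theorem~\ref{thm:nondeg}, this bound will be linear in $\rho$, with a constant that depends on $v_0$. The following criterion leaves room for that constant.

\begin{lem}\label{lem:criterion}
Let $P=P(v,\nu)$ with $v\in\X$. If $m(\rho;P)\le\rho\sqrt{\log\rho}$ for arbitrarily large $\rho$, then $P$ and $P^*$ are complete.
\end{lem}

\begin{proof}
Let $f$ be a unit vector orthogonal to all root vectors of $P$ with non-zero eigenvalue. Then the Riesz projections of $P^*$ at its non-zero eigenvalues annihilate $f$. Hence
\[
F(z)=(1-zP^*)^{-1}f=\sum_{n\ge0}z^nP^{*n}f
\]
is entire. The function $\log\|F\|$ is subharmonic, so the Poisson formula gives $\log\|F(z)\|\le3m(\rho;P)$ for $|z|=e^\rho/2$. By Cauchy's estimate,
\[
\log\|P^{*n}f\|\le3m(\rho;P)-n(\rho-\log2).
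\]
Take a large $\rho$ as in the hypothesis, and $n=\lceil5\sqrt{\log\rho}\rceil$. The right-hand side is then at most $-\rho$. By Lemma~\ref{lem:decay}, the left-hand side is at least $-Ce^{Cn}=-\rho^{o(1)}$, which is a contradiction. Since $m(\rho;P^*)=m(\rho;P)$, the same argument applies to $P^*$.
\end{proof}

\section{Completeness of Floquet solutions}\label{sec:complete}

Recall that a set is \emph{residual} if it contains a countable intersection of open dense sets. Residual subsets of a Fr\'echet space are dense.

\begin{theorem}\label{thm:main}
Let $\V$ be admissible, and let $\lambda$ be a Borel probability measure on $(0,\infty)$. There is a residual set $\mathcal G\subset\V$ such that the following hold for every $v\in\mathcal G$ and $\lambda$-almost every viscosity $\nu$.
\begin{itemize}
\item[(i)] The operators $P(v,\nu)$ and $P(v,\nu)^*$ are complete.
\item[(ii)] For every non-zero solution of~\eqref{eq:lin}, the limit of $t^{-1}\log\|u(t)\|$ as $t\to\infty$ exists and is finite. It equals $T^{-1}\log|\mu|$ for an eigenvalue $\mu$ of $P(v,\nu)$.
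\end{itemize}
\end{theorem}

A point mass $\lambda$ gives the result at any prescribed viscosity. A measure equivalent to Lebesgue measure gives it at almost all viscosities simultaneously.

\begin{proof}
For $n\ge3$, let $O_n$ be the set of $(v,\nu)\in\V\times(0,\infty)$ for which there is a $\rho>n$ such that $P(v,\nu)$ has no eigenvalue of modulus $e^{-\rho}$ and
\[
m(\rho;P(v,\nu))<\rho\sqrt{\log\rho}.
\]
These sets decrease in $n$, and they are open by Lemma~\ref{lem:expand}. With $\Lambda_n=[1/n,n]$, put
\[
\mathcal G_n=\big\{v\in\V:\ \lambda\{\nu\in\Lambda_n:(v,\nu)\notin O_n\}<1/n\big\}.
\]
By Fatou's lemma, $\mathcal G_n$ is open.

To show that $\mathcal G_n$ is dense, it suffices to approximate an analytic $v_0$ by smooth elements of $\mathcal G_n$ in $C^k$, for any given $k\ge2$. Let $\rho$ be large, and apply Theorem~\ref{thm:nondeg} with $\Lambda=\Lambda_n$ and $\eta=e^{-\rho}/2$. By Lemma~\ref{lem:expand}, the trace norms of $P(v_\kappa,\nu)$ for $\max_j|\kappa_j|<5$ are bounded independently of $\rho$. Proposition~\ref{prop:res} with $\sigma=\eta^q$ gives
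\[
\fint_{[-1,1]^J}m(\rho';P(v_\kappa,\nu))\,d\kappa\le C\rho\qquad\text{for all }\nu\in\Lambda_n,\ \rho'\in[\rho-1,\rho].
\]
So there is a real $\kappa$ with
\[
\int_{\Lambda_n}\int_{\rho-1}^\rho m(\rho';P(v_\kappa,\nu))\,d\rho'\,d\lambda(\nu)\le C\rho .
\]
If $(v_\kappa,\nu)\notin O_n$, the integrand is at least $\rho'\sqrt{\log\rho'}$ for all but finitely many $\rho'$. Such $\nu$ therefore form a set of measure at most $C/\sqrt{\log\rho}$, which is less than $1/n$ for large $\rho$. Thus $v_\kappa\in\mathcal G_n$, and $\|v_\kappa-v_0\|_{C^k}\le e^{-2\rho}$.

Let $\mathcal G=\bigcap_n\mathcal G_n$ and $v\in\mathcal G$. For $n\ge n_0$ we have $\lambda\{\nu\in\Lambda_n:(v,\nu)\notin O_{n_0}\}<1/n$. Letting $n\to\infty$, we see that $(v,\nu)$ lies in every $O_{n_0}$ for $\lambda$-almost every $\nu$. Lemma~\ref{lem:criterion} gives (i).

Since $P^*$ is complete, a vector $a\ne0$ is not annihilated by all the Riesz projections of $P$ at non-zero eigenvalues. Let $\mu$ be an eigenvalue of largest modulus whose projection does not annihilate $a$. Then $\|P^na\|^{1/n}\to|\mu|$. The operators $U(t,s)$ are uniformly bounded for $0\le t-s\le T$, so (ii) follows.
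\end{proof}

We finish with two applications.

\paragraph{Generic forces.}
One usually prescribes the force and not the flow. Fix $\nu>0$, and consider the real spaces of $T$-periodic functions
\[
\V_1=H^2_{\rm per}(H)\cap H^1_{\rm per}(H^2\cap V),\qquad\mathcal Y=H^1_{\rm per}(H).
\]
The space $\V_1$ is admissible. We transfer genericity with the Sard--Smale theorem~\cite{Sma65}, in the manner of~\cite{ST80}.

\begin{corollary}
For a residual set of forces $f\in\mathcal Y$, every solution $v\in\V_1$ of $v'+\nu Av+\Pi(v\cdot\nabla v)=f$ satisfies (i) and (ii) of Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
Let $\Phi(v)=v'+\nu Av+\frac12B_vv$. The product rule gives $\|B_vw\|_{\mathcal Y}\le C\|v\|_{\V_1}\|w\|_{H^1_{\rm per}(V)}$. Expansion in Fourier modes and Stokes eigenfunctions shows that $\V_1$ embeds compactly in $H^1_{\rm per}(V)$, and that $\partial_t+\nu A:\V_1\to\mathcal Y$ is invertible. Hence $\Phi:\V_1\to\mathcal Y$ is smooth, and $D\Phi(v)=\partial_t+\nu A+B_v$ is Fredholm of index zero. By the Sard--Smale theorem, the regular values of $\Phi$ form a residual set.

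The regular points are covered by countably many open sets, each of which $\Phi$ maps diffeomorphically onto an open set. Let $\mathcal G$ be given by Theorem~\ref{thm:main} with $\lambda=\delta_\nu$. The regular points outside $\mathcal G$ then have a meagre image. Any regular value outside this image has the stated property.
\end{proof}

\paragraph{Perron--Frobenius and Koopman operators.}
Consider the diffusion $dX_t=v(t,X_t)\,dt+\sqrt{2\nu}\,dW_t$ in $\Omega$, with normal reflection and $v\in\X$. Its densities solve $\partial_tu+v\cdot\nabla u=\nu\Delta u$ with Neumann boundary conditions. The period map $P$ is the Perron--Frobenius operator, and $P^*$ is the Koopman operator. Here the drift expansion is that of the Girsanov density, as in~\cite{KLP18}.

\begin{theorem}
Theorem~\ref{thm:main} also holds for this equation on $L^2(\Omega)$. In particular, generic periodic incompressible drifts in three dimensions have a complete system of strange eigenmodes and admit no superexponential decay.
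\end{theorem}

\begin{proof}
The constants are fixed by $P$ and $P^*$. So we work on the space $H$ of mean-zero functions, with $V=H\cap H^1$, the Neumann Laplacian, and $B_v=v\cdot\nabla=-B_v^\dagger$. Lemmas~\ref{lem:expand} and~\ref{lem:decay} hold with the same proofs, with $\nabla\bar\psi\cdot w$ in place of $(E\bar\psi)w$. So does Lemma~\ref{lem:analytic}, where~\eqref{eq:elliptic} becomes a scalar Neumann problem without pressure.

Choose the pairs $(n_l,e_l)$ so that any $X,X'\in\C^3$ satisfy $|X\cdot e_l|\ge c|X|$ and $|X'\cdot e_l|\ge c|X'|$ for some $l$. Put $h_l=\partial_{e_l}u\;\partial_{e_l}\bar\psi$. Lemma~\ref{lem:product} follows as before, with Poincar\'e's inequality applied to both $u$ and $\psi$. In Lemma~\ref{lem:waves}, take
\[
\tilde y=\frac{\phi'\,\partial_eu\,(\nu\cos\Theta+\sin\Theta)}{(1+\nu^2)N^2},
\]
and carry out the energy estimate in $H^1$. The leading term of $(\partial_t-\nu\Delta)\tilde y$ is $\phi'\partial_eu\cos\Theta$, which is also that of $w'\cdot\nabla u$. The residual has size $r^{-2}N^{-1}$, and the right-hand side of~\eqref{eq:second} becomes
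\[
-\frac{\nu}{(1+\nu^2)N^2}\iint\phi\phi'h_l+O(r^{-3}N^{-3}).
\]
Thus~\eqref{eq:lower} holds with $N^{-3}$ in place of $N^{-2}$. This still dominates the errors of order $N^{-8}$ in the proof of Theorem~\ref{thm:nondeg}. Section~\ref{sec:res} and the proof of Theorem~\ref{thm:main} are unchanged.
\end{proof}

\appendix
\section{Proofs of Lemmas~\ref{lem:expand}, \ref{lem:decay} and~\ref{lem:logder}}

\begin{proof}[Proof of Lemma~\ref{lem:expand}]
Iterating Duhamel's formula gives
\[
U(t,s)=\sum_{n\ge0}(-1)^n\!\!\int\limits_{s<t_1<\dots<t_n<t}\!\!e^{-\nu(t-t_n)A}B_v(t_n)\cdots B_v(t_1)e^{-\nu(t_1-s)A}\,dt_1\cdots dt_n .
\]
We have $\|e^{-\nu\tau A}\|_{H\to V}\le C(\nu\tau)^{-1/2}$. So the $n$th term is a homogeneous polynomial in $v$ whose norm from $H$ to $V$ is at most
\begin{equation}\label{eq:dyson}
C^{n+1}\|v\|_\X^n\,(t-s)^{(n-1)/2}\big/\Gamma\big(\tfrac{n+1}2\big).
\end{equation}
Hence $U(t,s):H\to V$ is entire in $v$, bounded on bounded sets, and continuous in $(v,\nu)$.

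The eigenvalues of $A$ grow at least like $cj^{2/3}$, so the embedding $V\subset H$ lies in the Schatten class of order $4$. Writing $P$ as the product of the evolution operators over four subintervals gives the assertions about the trace class. The derivatives are bounded by Cauchy's estimates. Finally, \eqref{eq:D1} and~\eqref{eq:D2} come from the linear and quadratic terms obtained by iterating
\[
U_{v+w}(t,0)=U_v(t,0)-\int_0^tU_v(t,\tau)B_w(\tau)U_{v+w}(\tau,0)\,d\tau .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
We use the classical argument with Dirichlet quotients; cf.~\cite{Ghi86}. The solution starting from $f$ is non-zero at some small time $t_0>0$. From then on it is a strong solution of $u'+\nu Au=g$ with $\|g\|\le\beta\|A^{1/2}u\|$, for a constant $\beta$. As long as $u\ne0$, the quotient $\vartheta=\|A^{1/2}u\|^2/\|u\|^2$ satisfies
\[
\frac{\vartheta'}2=\frac{-\nu\|(A-\vartheta)u\|^2+\operatorname{Re}\langle(A-\vartheta)u,g\rangle}{\|u\|^2}\le\frac{\beta^2\vartheta}{4\nu}.
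\]
Thus $\vartheta\le Ce^{Ct}$, and $(\log\|u\|)'\ge-\nu\vartheta-\beta\sqrt\vartheta\ge-Ce^{Ct}$. So $u$ never vanishes, and the bound for $P^nf$ follows. For $P^{*n}f$, apply the same argument to the time-reversed adjoint equation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:logder}]
The function $\omega=\log\|Y\|-M$ is subharmonic and non-positive. Its Riesz representation in the disc of radius $4$ is
\[
-\omega=h+\int g(\cdot,\zeta)\,d\mu(\zeta),
\]
where $h\ge0$ is harmonic, $\mu\ge0$, and $g\ge0$ is the Green function. For a function $F$ and $s\in[-1,1]$, put $F^\sharp(s)=\sup_{|s'-s|\le\delta}(F(s)-F(s'))$. We claim that
\begin{equation}\label{eq:sharp}
\int_{-1}^1F^\sharp\le C\sqrt\delta\int_{-1}^1F
\end{equation}
for $F=h$ and for each $F=g(\cdot,\zeta)$.

If $F=h$ or $|\zeta|\ge3$, this follows from Harnack's inequality in the disc of radius $3$. If $|\zeta|<3$, then $F\ge c$ on $[-1,1]$, and $F(s)+\log|s-\zeta|$ is uniformly Lipschitz for $|s|\le3/2$. Hence
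\[
F^\sharp(s)\le\log\Big(1+\frac\delta{|s-\zeta|}\Big)+C\delta\le\sqrt{\frac\delta{|s-\zeta|}}+C\delta,
\]
which gives~\eqref{eq:sharp}. By superposition, \eqref{eq:sharp} holds for $F=-\omega$. Cauchy's estimate gives $\log^+(\delta\|Y'\|/\|Y\|)\le(-\omega)^\sharp$, and the lemma follows.
\end{proof}

\section{Analyticity of solutions}

We use the following regularity theorem~\cite[Sections~6.6 and~6.7]{Mor66}; see also~\cite{KNS78}.

\begin{theorem}\label{thm:morrey}
Consider a linear system that is elliptic in the sense of Douglis and Nirenberg, with boundary conditions that satisfy the complementing condition on an analytic piece of the boundary. If all coefficients and data are analytic, then every smooth solution is analytic in the interior and up to that piece.
\end{theorem}

To make~\eqref{eq:lin} elliptic we treat time as a complex variable, an idea that goes back to Masuda~\cite{Mas67}. We do the same with the viscosity.

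\begin{proof}[Proof of Lemma~\ref{lem:analytic}]
Since $v$ is a trigonometric polynomial in $t$, the operator $B_v(t)$ is entire in $t$. On $\mathcal O=\{(t,\nu):|\arg t|,|\arg\nu|<\pi/8\}$ define
\[
u_0=e^{-\nu tA}a,\qquad u_n(t)=-t\int_0^1e^{-\nu t(1-s)A}B_v(ts)\,u_{n-1}(ts)\,ds .
\]
As in~\eqref{eq:dyson}, the series $\sum_nu_n$ converges in $V$ locally uniformly on $\mathcal O$. It extends $u$ holomorphically, and the extension satisfies $\nu Au=-\partial_tu-B_vu$ by the identity theorem. By Stokes regularity and induction, $u$ and the normalized pressure are holomorphic with values in every Sobolev space. In particular, they are smooth on $\mathcal O\times\overline\Omega$.

Write the pressure as $\nu\tilde\pi$, and put $F=v\cdot\nabla u+u\cdot\nabla v$. Let $L$ be the Laplacian in the seven real variables that make up $(t,\nu,x)$. Holomorphic functions are harmonic, so
\begin{equation}\label{eq:elliptic}
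\begin{gathered}
Lu-\nabla_x\tilde\pi=\nu^{-1}(\partial_{\operatorname{Re}t}u+F),\qquad L\tilde\pi=-\nu^{-1}\dv_xF\qquad\text{in }\mathcal O\times\Omega,\\
u=0,\qquad\dv_xu=0\qquad\text{on }\mathcal O\times\partial\Omega .
\end{gathered}
\end{equation}
Give the unknowns $u,\tilde\pi$ the weights $3,2$, and give the two equations the weights $-1,0$. Then the right-hand sides are of lower order. The principal symbol is triangular with Laplacians on the diagonal, so the system is elliptic.

To check the complementing condition, take the half-space $x_3>0$ and a tangential frequency of length $\varrho>0$. A decaying solution of the principal part has $\tilde\pi=ce^{-\varrho x_3}$. The condition $u=0$ then forces $u_3=\frac c2x_3e^{-\varrho x_3}$, so that $\dv_xu=c/2$ on the boundary. Hence $c=0$, and then $u=0$. By Theorem~\ref{thm:morrey}, $u$ is real-analytic on $\mathcal O\times\overline\Omega$.

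It remains to make the bounds uniform. Let $H_n$ be the set of $a\in H$ for which the components of $u$ lie in $\mathcal A(n)$ for all $\nu\in\Lambda$. These sets are closed, convex and balanced. They cover $H$, because $K\times\Lambda$ is compact. By Baire's theorem one of them contains a ball around $0$, which proves the claim for $u$.

For $\psi$, reverse time and take $F=-(E\psi)v$. Then $\dv_xF$ has order two in $\psi$, which is still of lower order. On the torus the adjoint pressure may contain a term that is linear in $x$, with holomorphic coefficient. This does not affect the argument, which is local.
\end{proof}

\end{document}
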